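# Walks with internal states in cones, and the asymptotic number of corner polyhedra, Schnyder labelings and one-sided rectangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for lattice walks driven by a finite Markov chain and confined to a convex cone. We deduce the conjectures of Fusy, Narmanli and Schaeffer on corner polyhedra and 3-connected Schnyder labelings, and those of Asinowski, Cardinal, Felsner and Fusy on two classes of rectangulations. We also find the asymptotic number of Reading's $k$-clumped permutations for every $k\ge1$.

## 1. Introduction

Asinowski and Banderier [AB] count rectangulations by translating geometric patterns into permutation patterns, and by generating trees that add one rectangle at a time while recording a few boundary counters. For the families below, such a description has two counters and a finite internal state. The resulting functional equations have no algebraic solution to guess, so we treat the tree as a random walk instead.

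We consider five sequences.

- $p_n$ counts combinatorial types of corner polyhedra with $n+3$ facets, and $s_n$ counts 3-connected Schnyder labelings with $n$ inner faces, as in [FNS1].
- $O_n$ counts *one-sided* rectangulations with $n$ rectangles: those in which every maximal segment is a side of a rectangle. These are exactly the area-universal layouts [EMSV].
- $K^{(k)}_n$ counts $k$-clumped permutations of size $n$ [R]. A *clump* of adjacent entries $\pi_i\pi_{i+1}$ is a maximal nonempty interval of values strictly between them, all lying on the same side of the pair. A permutation is *$k$-clumped* if every descent has at most $k$ clumps, and *co-$k$-clumped* if every ascent does.
- $U_n$ counts permutations that are both 2-clumped and co-2-clumped. Equivalently, it counts generic rectangulations with a single preimage under Reading's map from permutations.

**Previous results.** Fusy, Narmanli and Schaeffer [FNS1] proved $p_n^{1/n}\to9/2$ and $s_n^{1/n}\to16/3$, and conjectured the first two rows of the table below. Asinowski, Cardinal, Felsner and Fusy [ACFF] proved upper bounds on the growth rates of $O_n$ and $U_n$, and conjectured the next two rows. The last row is known for $k=1$ (Baxter numbers) and $k=2$ (generic rectangulations [FNS2]). For $k=3$, Reading computed nine terms.

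The obstacle, identified in [FNS1], is that the local limit theorem of Denisov and Wachtel [DW] requires independent steps. Several extensions are known:

- Grama, Lauvergnat and Le Page [GLL] treat Markov-driven walks in dimension one.
- Denisov and Zhang [DZ] obtain exit-time asymptotics and an integral limit theorem for Markov chains whose increments have zero conditional mean and constant conditional covariance.
- Padhi [P, Theorem 9.2] gives a local theorem for a particular family of run-modulated tandem walks, with applications to tableaux where the exponent is 4.

**New results.** Theorem 2 extends the local limit theorem to finite-state walks in every convex cone. Its main consequence is the following.

**Theorem 1.** *Each sequence below is asymptotic to $c\,\gamma^n n^{-\alpha}$ for some $c>0$, where $\alpha=1+\pi/\arccos\xi$.*

| sequence | $\gamma$ | $\xi$ | $\alpha$ |
|---|---|---|---|
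| $p_n$ | $9/2$ | $9/16$ | $\approx4.23$ |
| $s_n$ | $16/3$ | $22/27$ | $\approx6.08$ |
| $O_n$ | $(7+\sqrt{17})/2$ | $(7\sqrt{17}-29)/4$ | $\approx2.96$ |
| $U_n$ | $(9+\sqrt{113})/2$ | $(9\sqrt{113}-93)/4$ | $\approx4.74$ |
| $K_n^{(k)}$, $k\ge1$ | $2(k+1)^{k+1}/k^k$ | $(m_k-1)/(m_k+1)$ | $\approx 8.31$ for $k=3$ |

*Here $m_k=k(2k+1)$ for odd $k$, and $m_k=(k+1)(2k+1)$ for even $k$. Apart from $K^{(1)}_n$, none of these sequences has a D-finite generating function.*

To our knowledge, all cases except $K^{(1)}_n$ and $K^{(2)}_n$ are new, as are the exact growth rates of $O_n$, $U_n$ and $K_n^{(k)}$ for $k\ge3$. The constants $c$ are obtained as limits, not in closed form.

## 2. The local limit theorem

### 2.1 Setting

Let $E$ be a finite set and $\Lambda\subset\mathbb R^d$, $d\ge2$, a full-rank lattice of covolume $|\Lambda|$. Let $Z_n=(J_n,S_n)$ be a Markov chain on $E\times\Lambda$ that moves from $(i,x)$ to $(j,x+v)$ with probability $P_{ij}(v)$. Let $P$ be the transition matrix of $J$, and $\rho$ its stationary law. We assume:

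- **(H1)** $Z$ is irreducible and aperiodic on $E\times\Lambda$.
- **(H2)** The increments have moments of all orders, and $\sum_{i,j,v}\rho_iP_{ij}(v)\,v=0$.

By (H2), there is $h:E\to\mathbb R^d$ such that $(h-Ph)(i)$ is the mean increment from state $i$. Then $M_n=S_n+h(J_n)$ is a martingale. Let $\Sigma_i$ be the covariance of its increment from state $i$, and put $\Sigma=\sum_i\rho_i\Sigma_i$.

The matrix $\Sigma$ is positive definite. Otherwise a nonzero linear form in $S_n$ would stay bounded, contradicting (H1). After a linear change of coordinates, **we assume $\Sigma=I$**.

Let $g_t$ be the centred Gaussian density with covariance $tI$. We use three standard facts about the unconfined chain.

- **(F1)** $\mathbf E\max_{t\le n}|S_t-S_0|^b\le C_b\,n^{b/2}$ for all $b\ge0$. This is Burkholder's inequality for $M$.
- **(F2)** From any initial state, $(S_{\lfloor nt\rfloor}-S_0)/\sqrt n$ converges as a process to standard Brownian motion. This is the martingale invariance principle.
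- **(F3)** $n^{d/2}\,\mathbf P_{(i,x)}(Z_n=(j,y))-|\Lambda|\rho_j\,g_1((y-x)/\sqrt n)\to0$ uniformly in all variables (see [KS]).

Fact (F3) is Fourier inversion for $\hat P(\theta)=\sum_vP(v)e^{\mathrm i\theta\cdot v}$, whose leading eigenvalue near $0$ is $1-|\theta|^2/2+o(|\theta|^2)$. The required aperiodicity follows from (H1). Indeed, suppose $e^{\mathrm i\theta\cdot v}\ne1$ for some $v\in\Lambda$. For large $N$, both $(i,0)$ and $(i,v)$ are reachable from $(i,0)$ in exactly $N$ steps. Hence $|\hat P(\theta)^N|\le P^N$ entrywise with a strict inequality, and $\hat P(\theta)$ has spectral radius less than 1.

The reversed chain, with $P^*_{ji}(v)=\rho_iP_{ij}(-v)/\rho_j$, satisfies the same assumptions with the same $\Sigma$. Stars refer to this chain.

Let $K\ne\mathbb R^d$ be a closed convex cone with nonempty interior. Let $u$ be the positive harmonic function in its interior that vanishes on $\partial K$, normalised as in §2.2 and extended by zero. It is homogeneous of some degree $\nu\ge1$. For a planar wedge of angle $\beta$, we have $\nu=\pi/\beta$. Put
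$$D=E\times(K\cap\Lambda),\qquad \tau=\min\{n:S_n\notin K\},\qquad G_n(z,z')=\mathbf P_z(Z_n=z',\ \tau>n).$$

**Theorem 2.** *For every $z\in D$, the limit $V(z)=\lim_n\mathbf E_z[u(S_n);\tau>n]$ exists and is finite. It satisfies*
$$V(z)\ge G_t(z,z')V(z'),\qquad V(i,x)=u(x)+O(|x|^{\nu-1/3})\quad(|x|\to\infty).\tag{1}$$
*There is $\kappa=\kappa(K)>0$ such that, for fixed $z$ and $z'=(j,y)$ in $D$,*
$$\lim_{n\to\infty}n^{\nu+d/2}\,G_n(z,z')=\kappa\,|\Lambda|\,\rho_j\,V(z)\,V^*(z').$$

The definition of $V$, the inward shift of $u$, and the splitting of a path into three parts come from the work of Denisov and Wachtel. Like [DZ], we avoid strong approximation. The main step is Lemma 6, which controls two quantities jointly along a geometric sequence of times.

Throughout, constants $C$ do not depend on the starting point.

### 2.2 Brownian estimates

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of the spherical section of $K$, with orthonormal eigenfunctions $\phi_l$ and $\phi_1>0$. Put $a_l=(\lambda_l+(d/2-1)^2)^{1/2}$. Then $\nu=a_1-d/2+1$, and we take $u(x)=|x|^\nu\phi_1(x/|x|)$.

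Comparison with a supporting half-space gives $u(x)\le C|x|^{\nu-1}\operatorname{dist}(x,\partial K)$. The gradient estimate for positive harmonic functions then gives
$$|u(x)-u(y)|\le C|x-y|\,(|x|+|y|)^{\nu-1}\qquad(x,y\in\mathbb R^d).\tag{2}$$

Let $g_K(x,y)\le g_1(y-x)$ be the time-one density of Brownian motion killed on leaving $K$. It is continuous on $K\times K$ and vanishes when $x$ or $y$ is on $\partial K$. By [BS, Lemma 1],
$$g_K(x,y)=e^{-(|x|^2+|y|^2)/2}\,(|x||y|)^{1-d/2}\sum_l I_{a_l}(|x||y|)\,\phi_l(x/|x|)\,\phi_l(y/|y|).$$

For $b\le1$ we have $I_a(b)=(b/2)^a(1+O(b^2))/\Gamma(a+1)$, uniformly in $a\ge0$. Also, $\|\phi_l\|_\infty$ grows at most polynomially in $a_l$, and $a_l$ grows like a positive power of $l$. Put $\delta=\min(1,a_2-a_1)$ and $q=\nu+\delta$. Then for some $\kappa>0$,
$$g_K(x,y)=e^{-(|x|^2+|y|^2)/2}\big(\kappa\,u(x)u(y)+O(|x|^q|y|^q)\big)\qquad(|x||y|\le1).\tag{3}$$

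This has two consequences. First, for all $x,y\in K$,
$$|g_K(x,y)-\kappa u(x)u(y)|\le C\big(|x|^q|y|^\nu+|x|^\nu|y|^q\big).\tag{4}$$
For $|x||y|\le1$ this follows from (3). For $|x||y|>1$, both terms on the left are $O(|x|^\nu|y|^\nu)$ and $\max(|x|,|y|)>1$.

Second, with $\Phi(y)=1+|y|^q$,
$$\int_K g_K(x,y)\Phi(y)\,dy\le C\big(u(x)+|x|^q\big)\qquad(x\in K,\ |x|\le1).\tag{5}$$
To see this, use (3) where $|x||y|\le1$, and use $g_K(x,y)\le |x|^q|y|^qg_1(y-x)$ elsewhere.

Let $W$ be Brownian motion and $T$ its hitting time of $\partial K$. By convexity, $W$ leaves $K$ immediately after $T$. Moreover, $T$ has no atom in $(0,\infty)$. So if $S_0/\sqrt n\to x\in K$, then (F2) gives joint convergence of the rescaled path, $\tau/n$ and $S_\tau/\sqrt n$ to $W$, $T$ and $W_T$, started from $x$.

### 2.3 Three estimates at a single scale

For $z'=(j,y)$, put $H_n(z,z')=G_n(z,z')/(|\Lambda|\rho_j)$. Reversing paths gives $H_n(z,z')=H_n^*(z',z)$.

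**Lemma 3.** *We have $H_n\le Cn^{-d/2}$. For every $R$, uniformly over states of $D$ with $|x|,|y|\le R\sqrt n$,*
$$n^{d/2}H_n((i,x),(j,y))-g_K(x/\sqrt n,\,y/\sqrt n)\to0.$$

*Proof.* The bound follows from (F3). For the limit, by compactness it suffices to consider states $z_n,z_n'$ whose positions, divided by $\sqrt n$, converge to points $x,y\in K$.

If $x\in\partial K$, then $n^{d/2}H_n(z_n,z_n')\le C\,\mathbf P_{z_n}(\tau>\lfloor n/2\rfloor)\to0$. The case $y\in\partial K$ follows by reversal.

Now let $x,y$ be interior, and fix $0<\eta<1/2$. Starting from $z_n$,
$$G_n(z_n,z'_n)=\mathbf P(Z_n=z_n')-\mathbf P(Z_n=z_n',\,\tau\le(1-\eta)n)-\mathbf P(Z_n=z_n',\,(1-\eta)n<\tau\le n).$$
Multiply by $n^{d/2}/(|\Lambda|\rho_j)$. The first term tends to $g_1(y-x)$. By the strong Markov property, (F3) and (F2), the second tends to $\mathbf E_x[g_{1-T}(y-W_T);\,T\le1-\eta]$.

In the third term, the reversed path leaves $K$ by time $\eta n$ and then reaches $z_n$ at time $n$. By (F3), this term is at most $C\,\mathbf P^*_{z_n'}(\tau\le\eta n)$, which tends to $C\,\mathbf P_y(T\le\eta)$.

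Let $\eta\to0$ and use the identity $g_K(x,y)=g_1(y-x)-\mathbf E_x[g_{1-T}(y-W_T);\,T<1]$. ∎

**Lemma 4.** *There are $\varepsilon_m\to0$ such that, for all $z=(i,x)\in D$,*
$$\mathbf E_z[\Phi(S_m/\sqrt m);\tau>m]\le C\big(u(x/\sqrt m)+|x/\sqrt m|^q\big)+\varepsilon_m.$$

*Proof.* For $|x|\ge\sqrt m$, use (F1). Along any sequence with $x/\sqrt m\to x_0$ and $|x_0|\le1$, the left side tends to $\int g_K(x_0,y)\Phi(y)\,dy$. This follows from (F2) and the uniform integrability given by (F1). Conclude by (5) and compactness. ∎

**Lemma 5.** *For $z=(i,x)\in D$, $n\ge1$ and $0\le t\le n$,*
$$\big|\mathbf E_z[u(S_t);\tau>t]-u(x)\big|\le Cn^{-1/6}(\sqrt n+|x|)^\nu.$$

*Proof.* Put $r=n^{1/3}$ and $R(y)=\sqrt n+|y|$. By (F1), we may assume $n$ is so large that $r>\max|h|$.

Choose $e$ such that the closed unit ball around $e$ lies in the interior of $K$. Let $\varphi$ be a smooth probability density supported in the unit ball, and define
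$$f(y)=\int u(y+2re-rv)\,\varphi(v)\,dv.$$
Then $f$ is smooth everywhere, and harmonic within distance $r$ of $K$. By (2), on all of $\mathbb R^d$,
$$|f-u|\le CrR^{\nu-1},\qquad |\nabla^lf|\le Cr^{1-l}R^{\nu-1}\quad(l=1,2,3).$$

We correct $f$ for the internal state, as in the perturbed test function method of homogenisation. Since $\sum_i\rho_i(\Sigma_i-I)=0$, there is a matrix-valued function $Q$ on $E$ with $(Q-PQ)(i)=\Sigma_i-I$. Put
$$F(i,y)=f(y+h(i))+\tfrac12\operatorname{tr}\big(Q(i)\,\nabla^2f(y+h(i))\big).$$
Then $|F(i,y)-u(y)|\le CrR(y)^{\nu-1}$ everywhere.

Let $y\in K$ and $\bar y=y+h(i)$. Expand $f$ to second order and $\nabla^2f$ to order zero at $\bar y$. The increment of $M$ is centred and has all moments, so
$$\mathbf E_{(i,y)}F(Z_1)-F(i,y)=\tfrac12\operatorname{tr}\big((\Sigma_i+PQ(i)-Q(i))\nabla^2f(\bar y)\big)+O(r^{-2}R(y)^{\nu-1}).$$
The trace equals $\Delta f(\bar y)=0$.

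Sum this estimate up to time $t\wedge\tau$, replace $F$ by $u$, and use (F1):
$$|\mathbf E_zu(S_{t\wedge\tau})-u(x)|\le C(nr^{-2}+r)R(x)^{\nu-1}\le Cn^{-1/6}R(x)^\nu.$$
Finally, $u(S_\tau)=0$. ∎

### 2.4 Passing between scales

For $z\in D$, define
$$A_n=\mathbf E_z[u(S_n);\tau>n],\qquad B_n=n^{\nu/2}\,\mathbf E_z[\Phi(S_n/\sqrt n);\tau>n].$$
Both are finite, and $A_n\le CB_n$.

**Lemma 6.** *There are $C$ and $n_0$, independent of $z$, such that for all $n'\ge n\ge n_0$,*
$$B_{n'}\le CB_n,\qquad|A_{n'}-A_n|\le Cn^{-1/6}B_n.\tag{6}$$

*Proof.* Let $L\ge2$ be an integer. Apply the Markov property at time $n$, then Lemma 4 with $m=(L-1)n\ge Ln/2$. By homogeneity of $u$,
$$B_{Ln}\le C_0A_n+\big(C_0L^{-\delta/2}+L^{\nu/2}\varepsilon_m\big)B_n,$$
where $C_0$ does not depend on $L$. Fix $L$ large, and then $n_0$ large, so that
$$B_{Ln}\le C_0A_n+\tfrac12B_n\qquad(n\ge n_0).\tag{7}$$

In the range $n\le n'\le Ln$, both inequalities in (6) follow from the Markov property at time $n$. The first uses (F1) and the second uses Lemma 5.

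Put $N_n=\max(B_n,2C_0A_n)$. By (7), $B_{Ln}\le N_n$. By the preceding paragraph, $2C_0A_{Ln}\le(1+Cn^{-1/6})N_n$. Hence
$$N_{Ln}\le(1+Cn^{-1/6})N_n.$$
The product $\prod_{l\ge0}(1+C(L^ln)^{-1/6})$ is bounded uniformly in $n$. Therefore $B_{L^ln}\le CN_n\le CB_n$ for all $l$.

Now apply the short-range estimates on each interval $[L^ln,L^{l+1}n]$. This gives the first inequality in (6). Summing a geometric series gives the second. ∎

### 2.5 Proof of Theorem 2

By Lemma 6, $B_n$ is bounded and $A_n$ is Cauchy. So $V(z)$ exists, and $|V(z)-A_n|\le Cn^{-1/6}B_n$ for $n\ge n_0$.

The first part of (1) follows from $A_{n+t}(z)\ge G_t(z,z')A_n(z')$. For the second, take $n=\lceil|x|^2\rceil$. Then $B_n\le C|x|^\nu$ by (F1), and $|A_n-u(x)|\le C|x|^{\nu-1/3}$ by Lemma 5.

Now fix $z,z'$ and $0<\epsilon<1/4$. Put $m=\lfloor\epsilon n\rfloor$ and $N=n-2m$. Cutting a path at times $m$ and $n-m$, and reversing the last piece, gives
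$$N^{\nu+d/2}H_n(z,z')=\sum_{w,w'\in D}\mu(w)\,\mu^*(w')\,N^{d/2}H_N(w,w'),\tag{8}$$
where $\mu(w)=N^{\nu/2}G_m(z,w)$ and $\mu^*(w')=N^{\nu/2}G_m^*(z',w')$.

Write $\bar w$ for the position of $w$ divided by $\sqrt N$. Then
$$\sum_w\mu(w)u(\bar w)=A_m\to V(z).$$
Since $B_m$ is bounded, for large $n$ we also have
$$\sum_w\mu(w)|\bar w|^b\le C_z\,\epsilon^{(b-\nu)/2}\qquad(0\le b\le q).\tag{9}$$
The same statements hold for $\mu^*$.

For fixed $\epsilon$, (9) shows that the rescaled measures have bounded mass and are tight. By Lemma 3, replacing $N^{d/2}H_N(w,w')$ by $g_K(\bar w,\bar w')$ changes (8) by $o(1)$.

By (4) and (9), replacing $g_K(\bar w,\bar w')$ by $\kappa u(\bar w)u(\bar w')$ changes it by $O(\epsilon^{\delta/2})$. Thus
$$\limsup_{n\to\infty}\big|N^{\nu+d/2}H_n(z,z')-\kappa V(z)V^*(z')\big|\le C_{z,z'}\,\epsilon^{\delta/2}.$$
Since $N/n\to1-2\epsilon$, letting $\epsilon\to0$ finishes the proof. ∎

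## 3. Counting quadrant walks

Give the step from $(i,x)$ to $(j,x+v)$ in $E\times\mathbb Z^2$ a weight $W_{ij}(v)\ge0$. With $s=e^\sigma$ and $w=e^\omega$, put
$$\mathsf T_{ij}(s,w)=\sum_vW_{ij}(v)\,s^{v_1+v_2}w^{v_1-v_2},$$
and let $\lambda(s,w)$ be the Perron eigenvalue of $\mathsf T$. A *quadrant walk* has all its positions in $\mathbb N^2$, where $0\in\mathbb N$.

**Corollary 7.** *Assume that:*

1. *the step graph on $E\times\mathbb Z^2$ is strongly connected and aperiodic;*
2. *$\mathsf T$ is finite near a point $(1,w_0)$, $\lambda(s,w)=\lambda(1/s,w)$, and $\lambda_\omega(1,w_0)=0$.*

*Evaluate at $(1,w_0)$ the numbers*
$$\gamma=\lambda,\qquad \xi=\frac{\lambda_{\omega\omega}-\lambda_{\sigma\sigma}}{\lambda_{\omega\omega}+\lambda_{\sigma\sigma}}.$$
*Then the total weight of $n$-step quadrant walks from $z$ to $z'$ is $(c+o(1))\gamma^nn^{-1-\pi/\arccos\xi}$ for some $c\ge0$. Moreover, $c>0$ if*

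3. *quadrant walks from $z$ to $z'$ can visit arbitrarily distant points within a fixed distance of the diagonal.*

*Proof.* Let $\psi$ be a positive right eigenvector of $\mathsf T(1,w_0)$, and put
$$P_{ij}(v)=W_{ij}(v)\,w_0^{v_1-v_2}\,\psi_j/(\gamma\psi_i).$$
This is a Markov kernel with exponential moments. The weight we seek is $\gamma^nG_n(z,z')$ times a positive constant.

As usual for an exponential tilt, the stationary drift and $\Sigma$ are the gradient and Hessian of $\log\lambda$ in the variables $(\sigma+\omega,\sigma-\omega)$. Assumption 2 gives zero drift and $\lambda_{\sigma\omega}=0$. Hence $\Sigma_{11}=\Sigma_{22}$ and $-\Sigma_{12}/\Sigma_{11}=\xi$.

The map $\Sigma^{-1/2}$ therefore sends the quadrant to a wedge of angle $\arccos\xi$, and Theorem 2 applies. By (1), both $V$ and $V^*$ are positive at distant points near the diagonal. Assumption 3 and (1) then give $V(z)V^*(z')>0$. ∎

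## 4. Rectangulations and clumped permutations

One-sided rectangulations of size $n$ are in bijection with permutations of size $n$ avoiding $2\underline{41}3$, $3\underline{41}2$, $2\underline{14}3$ and $3\underline{14}2$ [ACFF]. These are exactly the permutations that are 1-clumped and co-1-clumped. So the last three rows of Theorem 1 all concern clumps.

### 4.1 The generating tree

We use the encoding of Françon and Viennot [FV]. For $k\le2$, it gives the walks of [ACFF], where each step adds one rectangle to a staircase.

Given $\pi$ and $i$, split the set $\{\pi_i,\dots,\pi_n\}$ into maximal intervals, called *gaps*. Let $x_i$ and $y_i$ be the numbers of gaps below and above the gap containing $\pi_i$. Let $a_i,b_i\in\{0,1\}$ indicate whether $\pi_i-1$ and $\pi_i+1$, respectively, belong to that gap.

Write $(a,b)$ and $(a',b')$ for the states at times $i$ and $i+1$. Then $(x_i,y_i)$ is a quadrant walk with
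$$\Delta x+\Delta y=a+b-1.\tag{10}$$
It starts at the origin in any state. After $n-1$ steps it ends at the origin in state $00$.

This is a bijection onto such walks. To invert it, start with one slot $\diamond$, and at time $i$ replace the $(x_i+1)$-st slot by $\diamond^{a_i}\,i\,\diamond^{b_i}$. The final word is $\pi^{-1}$.

**Lemma 8.** *For $k\ge1$, a permutation is $k$-clumped if and only if every step satisfies*
$$2\Delta x\ge a+b'-1-k.\tag{11}$$
*It is co-$k$-clumped if and only if every step satisfies*
$$2\Delta y\ge a'+b-1-k.\tag{12}$$

*Proof.* After $\pi_i$ is removed, there are $x_i+a$ gaps below it. So $i$ is a descent exactly when $l:=a-1-\Delta x\ge0$.

In that case, the values between $\pi_{i+1}$ and $\pi_i$ form $l+b'$ clumps to the right of the pair and $l+1-a$ clumps to its left. The total is $a+b'-1-2\Delta x$. At an ascent we have $\Delta x\ge a$, so (11) holds automatically. The second statement is symmetric. ∎

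Each of our models contains all steps that satisfy (10)–(12) with $k=1$. These steps connect the four states strongly. They include the loops $(1,0)$ and $(0,1)$ at state $11$, the loops $(-1,0)$ and $(0,-1)$ at state $00$, and the loop $(0,0)$ at state $10$.

This gives assumption 1 of Corollary 7. It also gives assumption 3 for the initial state $11$, since $11$ leads to $00$ by the step $(1,0)$. The other initial states contribute nonnegative constants. It remains to compute $\lambda$.

### 4.2 The numbers $K_n^{(k)}$

Put $C=s+1/s$ from now on. By (10), a step contributes $(s/w)^{a+b-1}w^{2\Delta x}$ to $\mathsf T$. Conjugating by a diagonal matrix replaces $b$ by $b'$ in this expression. For $w<1$, summing over (11) then gives the entries
$$t(a,b')=\frac{s^{a+b'-1}\,w^{e-k}}{1-w^2},\qquad e\in\{0,1\},\quad e\equiv a+b'-1-k\pmod 2.$$

The vector $(a,b)\mapsto t(a,0)+t(a,1)$ is a positive eigenvector with eigenvalue $\sum_{a,b'}t(a,b')$. Hence
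$$\lambda=\frac{C+2w}{w^k(1-w^2)}\quad(k\text{ odd}),\qquad\lambda=\frac{wC+2}{w^k(1-w^2)}\quad(k\text{ even}).$$

In both cases $\lambda(1,w)=2w^{-k}/(1-w)$. Its critical point is $w_0=k/(k+1)$, so $\gamma=2(k+1)^{k+1}/k^k$.

At this point $\lambda_{\omega\omega}/\lambda=k(k+1)$. Also, $\lambda_{\sigma\sigma}/\lambda$ equals $(k+1)/(2k+1)$ for odd $k$ and $k/(2k+1)$ for even $k$. Thus $\lambda_{\omega\omega}/\lambda_{\sigma\sigma}=m_k$, as required.

### 4.3 The numbers $O_n$ and $U_n$

Impose (10)–(12), with $k=1$ for $O_n$ and $k=2$ for $U_n$. Put $c=w+1/w$ in this subsection. Each row of $\mathsf T$, as a function of $(a',b')$, is a combination of $1$, $1-a'$ and $1-b'$. Listing the allowed steps gives these coefficients:

| $ab$ | $k=1$ | $k=2$ |
|---|---|---|
| $11$ | $(sc,\ 0,\ 0)$ | $(sc,\ sw^3,\ sw^{-3})$ |
| $10$ | $(1,\ w^2,\ 0)$ | $(wc,\ 0,\ w^{-2})$ |
| $01$ | $(1,\ 0,\ w^{-2})$ | $(c/w,\ w^2,\ 0)$ |
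| $00$ | $(0,\ w/s,\ 1/(ws))$ | $(c/s,\ 0,\ 0)$ |

This writes $\mathsf T$ as a $4\times3$ matrix times a $3\times4$ matrix. The product in the opposite order has the same nonzero eigenvalues. Its rows are the sum of all four triples, the sum of triples $01$ and $00$, and the sum of triples $10$ and $00$. Its characteristic polynomial is, for $k=1$ and $k=2$ respectively,
$$\chi_1=\lambda^3-(cC+2)\lambda^2+\lambda+c(C+c),$$
$$\chi_2=\lambda\big((\lambda+1)^2-c^2\lambda\big)-c(C+c)(\lambda^2-1).$$

Since $C=2\cosh\sigma$ and $c=2\cosh\omega$, assumption 2 holds with $w_0=1$. At $C=c=2$,
$$\chi_1=(\lambda+1)(\lambda^2-7\lambda+8),\qquad\chi_2=(\lambda-1)(\lambda^2-9\lambda-8).$$
This gives the stated values of $\gamma$.

Implicit differentiation gives $\lambda_{\omega\omega}/\lambda_{\sigma\sigma}=\partial_c\chi/\partial_C\chi$. This ratio is $(\gamma^2-3)/(\gamma^2-1)$ for $k=1$, and $(5\gamma^2-3)/(\gamma^2-1)$ for $k=2$. Hence, respectively,
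$$\xi=-\frac1{\gamma^2-2}=\frac{7\sqrt{17}-29}4,\qquad\xi=\frac{2\gamma^2-1}{3\gamma^2-2}=\frac{9\sqrt{113}-93}4.$$

## 5. Corner polyhedra and Schnyder labelings

### 5.1 The walks

We quote the encodings of [FNS1, §§2.3 and 3], which specialise the bijection of Kenyon, Miller, Sheffield and Wilson. The walks stay in $\mathbb N^2$. They use the step $\mathrm{SE}=(1,-1)$ and *face steps* $(-i,j)$, where $i,j\ge0$ and $i+j$ is even. Below, $y$ is the ordinate at which a face step starts. In the terminology of [FNS1], the corresponding face is whitetip exactly when $y$ is even.

**(P)** For $n\ge1$, $p_n$ counts $n$-step walks from $(0,0)$ to the $x$-axis in which face steps have $j\ge1$ when $y$ is even, and $i\ge1$ when $y$ is odd.

**(S)** For $n\ge4$, we have $s_n=s_n'+2s_{n-1}'+s_{n-2}'$. Here $s'_n$ is the total weight of walks from $(0,2)$ to $(2,0)$ with $n+2$ SE steps. SE steps have weight 1. The allowed face steps, for $l,m\ge0$, have weight $\binom{l+m}l$ and are:

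- $(i,j)=(2l+2,\,2m+2)$, for any $y$;
- $(i,j)=(2l+1,\,2m+3)$, for even $y$;
- $(i,j)=(2l+3,\,2m+1)$, for odd $y$.

In (S), the first and last steps must be SE. Delete the first step, and group the rest into *blocks*, each consisting of zero or more face steps followed by one SE step. Face steps decrease $x$ and increase $y$. So a block starting in the quadrant stays there exactly when it ends in $\{x\ge1,\ y\ge0\}$. Thus $s_n'$ is the weight of walks of $n+1$ blocks from $(1,1)$ to $(2,0)$ whose block endpoints lie in this region. We regard blocks as steps.

In both models, the internal state is the parity $\epsilon$ of $y$. Write $(x,y)=o_\epsilon+2(X,Y)$, where $o_1=(1,1)$, and $o_0=(0,0)$ in (P) while $o_0=(2,0)$ in (S). The constraint becomes exactly $(X,Y)\in\mathbb N^2$.

*Assumption 1.* The step SE switches the state. The three sequences
$$\mathrm{SE}^2,\qquad(-4,2)\,\mathrm{SE}^2,\qquad(-2,4)\,\mathrm{SE}^2$$
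preserve the state and move $(X,Y)$ by $(1,-1)$, $(-1,0)$ and $(0,1)$. These vectors generate $\mathbb Z^2$ as a semigroup. The closed walks $(-2,2)\,\mathrm{SE}^2$ and $(-3,3)\,\mathrm{SE}^3$ have coprime lengths: 3 and 4 in (P), and 2 and 3 in (S).

*Assumption 3.* In both models the start leads to $(2,0)$. For any $m\ge1$, the sequence
$$(-2,4m)\,\mathrm{SE}^{4m}\,(-4m,2)\,\mathrm{SE}^2$$
then visits $(2m,2m)$, $(1,1)$ and $(2,0)$, in this order.

*The eigenvalue.* Put $r=1/w$. Up to diagonal conjugation of $\mathsf T$, an SE step contributes $1/r$ and a face step contributes $(r/s)^{i/2}(rs)^{j/2}$. We will use that the Perron eigenvalue of $\begin{pmatrix}gs&h\\h&g/s\end{pmatrix}$ is
$$g\cosh\sigma+\sqrt{h^2+g^2\sinh^2\sigma}=g+h+\frac{\sigma^2}2\Big(g+\frac{g^2}h\Big)+O(\sigma^4).\tag{13}$$

### 5.2 Corner polyhedra

Summing geometric series shows that $\mathsf T$ has the form in (13), with
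$$g=\frac r{1-rC+r^2},\qquad h=g+\frac1r.$$
The series converge when $rs<1$ and $r/s<1$.

Thus $\lambda=2r/(1-r)^2+1/r$ at $s=1$. This is critical at $r=1/3$, where $\lambda=9/2$ and
$$\lambda_{\omega\omega}=\frac{2r(1+4r+r^2)}{(1-r)^4}+\frac1r=\frac{45}4.$$
At $r=1/3$ we have $g=\frac34+\frac9{16}\sigma^2+O(\sigma^4)$. By (13),
$$\lambda_{\sigma\sigma}=\frac94+\frac34+\frac3{20}=\frac{63}{20}.$$
Hence $\xi=9/16$.

It remains to handle the free endpoint. Let $e_n(x,y)$ count the $n$-step walks of model (P) from the origin to $(x,y)$. A nonempty walk ending on the $x$-axis must end with SE, so $p_n=\sum_{x\text{ odd}}e_{n-1}(x,1)$.

The predecessors of $(1,1)$ are $(0,2)$, the points $(x,0)$ with $x\ge2$ even, and the points $(x,1)$ with $x\ge3$ odd. Therefore, for $n\ge2$,
$$p_n+p_{n-1}=e_n(1,1)+e_{n-1}(1,1)-e_{n-1}(0,2).$$
By Corollary 7, the right side is $(c'+o(1))\gamma^nn^{-\alpha}$ for some $c'$. Since $\gamma>1$, alternating summation gives
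$$p_n=\Big(\frac{\gamma c'}{\gamma+1}+o(1)\Big)\gamma^nn^{-\alpha}.$$
Finally $c'>0$, because $p_n\ge e_{n-1}(1,1)$ and assumption 3 holds for the endpoint $(1,1)$.

### 5.3 Schnyder labelings

We have $\sum_{l,m}\binom{l+m}l(r/s)^l(rs)^m=1/(1-rC)$. So the matrix of a single face step is
$$\frac{r^2}{1-rC}\,\mathsf B,\qquad\mathsf B=\begin{pmatrix}1&s\\1/s&1\end{pmatrix}.$$
Since $\mathsf B^2=2\mathsf B$, sequences of face steps have matrix $I+g\mathsf B$, where
$$g=\frac{r^2}{1-rC-2r^2}.$$
The sums converge when $rC+2r^2<1$. Appending SE swaps the columns and divides by $r$. So $r\mathsf T$ has the form in (13), with $h=1+g$.

At $s=1$ we get
$$\lambda=\frac{1-2r}{r(1-2r-2r^2)}.$$
This is critical at $r=1/4$, which lies inside the domain of convergence. There $\lambda=16/3$ and $\lambda_{\omega\omega}/\lambda=14/3$.

At $r=1/4$ we have $g=\frac16+\frac19\sigma^2+O(\sigma^4)$. By (13),
$$\frac{\lambda_{\sigma\sigma}}\lambda=\frac34\Big(\frac49+\frac16+\frac1{42}\Big)=\frac{10}{21}.$$
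Hence $\xi=22/27$. Corollary 7 gives the asymptotics of $s_n'$ with a positive constant, and (S) gives those of $s_n$.

## 6. Non-D-finiteness

We use the following criterion [BRS, Theorem 3]. If an integer sequence is asymptotic to $c\gamma^nn^{-\alpha}$ with $c>0$ and $\alpha$ irrational, then its generating function is not D-finite.

Suppose $\alpha=1+\pi/\arccos\xi$ is rational. Then $2\xi$ is the sum of a root of unity and its inverse. So it is an algebraic integer whose conjugates all lie in $[-2,2]$.

For $p_n$, $s_n$ and $K_n^{(k)}$ with $k\ge2$, the number $2\xi$ is rational and lies strictly between 1 and 2, so it is not an algebraic integer. For $O_n$ and $U_n$, it has the conjugate $-(29+7\sqrt{17})/2$ or $-(93+9\sqrt{113})/2$, and both are less than $-2$.

Thus $\alpha$ is irrational in all these cases. This completes the proof of Theorem 1. ∎
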